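\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EC}{\mathbb E}
\newcommand{\AAA}{\mathscr A}
\newcommand{\AAE}{\mathscr A_{\mathbb E}}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathscr P}
\newcommand{\gr}[1]{\lVert #1\rVert}

\title{Straight-line homotopies for elliptic arrangements}
\author{Claude}
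\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delucchi and Pagaria that the complement of an elliptic arrangement is homotopy equivalent to the nerve of a finite acyclic category, and that this category is the face category of a polyhedral CW complex.

The equivalence, its inverse and both homotopies are given by formulas, and the polyhedral complex is written down as a union of zonotopes. The same argument covers arbitrary translations and complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A recurring goal in the theory of arrangements is to replace the complement by a finite complex that can be read off from combinatorial data. Salvetti did this for complexified real hyperplane arrangements \cite{Sal}, Bj\"orner and Ziegler for complex ones \cite{BZ}, and d'Antonio and Delucchi for complexified toric arrangements \cite{dAD}.

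For elliptic arrangements, introduced by Levin and Varchenko \cite{LV}, such a model is due to Delucchi and Pagaria \cite{DP}. They attach to an elliptic arrangement $\AAE$ a finite acyclic category $\KK$. They prove that its realization $\gr\KK$ is homotopy equivalent to the complement $M(\AAE)$, and that $\KK$ is the face category of a polyhedral CW complex \cite[Theorem 3.8 and Proposition 3.10]{DP}.

Their proof runs through a theory of polyhedral CW complexes. They show that such a complex is homeomorphic to the nerve of its face category, apply this to the ambient space, and retract the complement of a full subcomplex onto the complementary one. The polyhedral structure then comes from a recognition theorem for face categories, whose hypothesis is checked by means of slices, quotients and coverings of categories. A more general framework for results of this kind is the theory of cellular stratified spaces of Furuse, Mukouyama and Tamaki \cite[Theorem 2.50]{FMT}.

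\subsection{Subject and results of this paper}
We prove both statements using only elementary facts about convex sets.
\begin{itemize}
\item The homotopy equivalence (Theorem \ref{thm:main}) comes from three formulas. The first sends a point to a list of distances indexed by faces, the second truncates this list to a point of the order complex, and the third returns by way of barycentres. Each formula remembers the face containing the original point, so both homotopies come from straight lines. We do not triangulate the ambient space, and we use no induction over cells, nerve theorem or carrier lemma.
\item The polyhedral complex (Proposition \ref{prop:poly}) is an explicit union of zonotopes in a torus. One inequality shows that they fit together, so no recognition theorem is needed.
\item Both arguments apply unchanged to arbitrary translations and to complex multiplication (Corollary \ref{cor:general}). This case was left open in \cite[Remark 2.3]{DP}, and a different route to it was suggested in \cite[Remark 3.12]{DP}.
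\end{itemize}

The category $\KK$, the splitting $z=x+\omega y$ and the presentation of the fundamental group are those of \cite{DP}. Several other ingredients are classical. Comparing a space with a nerve through a partition of unity goes back to Weil \cite{Weil}. For convex covers, Bauer, Kerber, Roll and Rolle \cite{BKRR} combine this with a barycentre map, which is the closest earlier argument we know; see \cite{dS} for recent work through carrier lemmas. Our truncation is a variant of a standard device for separating the supports of a partition of unity \cite[\S5]{MS}. Zonotopes occur as abstract cells in \cite{DP}, and we place them in space by de Bruijn's dualization of multigrids \cite{dB}. Our contribution is the proof of Lemma \ref{lem:key}, together with the observation that this one lemma handles both the complement and its zonotopal dual.

\subsection{Structure of the paper}
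Section \ref{sec:arr} fixes the definitions. Section \ref{sec:model} treats the model and its polyhedral structure, and Section \ref{sec:pi} recovers the presentation of the fundamental group. Lemma \ref{lem:key} is proved in Appendix \ref{app}, which can be read directly after Section \ref{sec:arr}. No result of \cite{DP} is used in the proofs.

\section{Arrangements}\label{sec:arr}

Fix an elliptic curve $\EC=\C/\langle1,\omega\rangle$, non-zero vectors $a_1,\dots,a_n\in\Z^d$ that span $\R^d$, and real numbers $b_1,\dots,b_n$. The \emph{elliptic arrangement} $\AAE$ and the \emph{toric arrangement} $\AAA$ consist, respectively, of the hypersurfaces
\[
\mathbf H_j=\Big\{z\in\EC^d \Bigm| \sum_k a_{j,k}z_k=b_j+\omega b_j\Big\},
\qquad
H_j=\{x\in\R^d/\Z^d\mid\langle a_j,x\rangle=b_j\},
\]
where the equations are read in $\EC$ and in $\R/\Z$. We put $M(\AAE)=\EC^d\setminus\bigcup_j\mathbf H_j$.

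By an \emph{open polytope} we mean the relative interior of a non-empty convex polytope.

\begin{definition}
Let $\Lambda$ be a lattice in $\R^N$, $N\geq1$. A \emph{$\Lambda$-stratification} is a family $\PP$ of pairwise disjoint open polytopes, called \emph{strata}, with two properties:
\begin{enumerate}
\item $\PP$ is a union of finitely many $\Lambda$-orbits;
\item if a stratum $P$ meets the closure of a stratum $Q$, then $P\subseteq\overline Q$.
\end{enumerate}
We order the strata by $P\le Q\iff P\subseteq\overline Q$, and write $|\PP|$ for the realization of the order complex.
\end{definition}

The strata need not cover $\R^N$, so every $\Lambda$-invariant subfamily is again a $\Lambda$-stratification. Strata are bounded. Hence $\PP$ is locally finite, each stratum has finitely many strata below it, and $P\le P+v$ holds only for $v=0$. In particular $\Lambda$ acts freely on $\PP$.

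The category $\PP/\Lambda$ has as objects the orbits of strata, and as morphisms the orbits of pairs $P\le Q$. To compose, choose representatives $P\le Q$ and $Q\le R$ and take the orbit of $P\le R$. By freeness, a string of composable morphisms lifts to a chain in $\PP$, uniquely up to translation. So the realization of the nerve of $\PP/\Lambda$ is
\begin{equation}\label{eq:quot}
\gr{\PP/\Lambda}=|\PP|/\Lambda .
\end{equation}

\begin{example}\label{ex:grid}
A \emph{grid} in $\R^N$ is a list of affine functions $\ell_1,\dots,\ell_m$ whose linear parts $u_1,\dots,u_m$ lie in $\Z^N$ and span $\R^N$. Cut $\R$ into the \emph{pieces} $\{k\}$ and $(k,k+1)$, for $k\in\Z$. The \emph{faces} of the grid are the non-empty sets
\[
P=\{z\in\R^N\mid \ell_i(z)\in\sigma_i\text{ for all }i\},
\]
where each $\sigma_i=\sigma_i(P)$ is a piece. They are open polytopes, $\Z^N$ permutes them, and finitely many of them meet the unit cube. The closure of $P$ is given by the conditions $\ell_i(z)\in\overline{\sigma_i}$, so it is a union of faces. Thus the faces form a $\Z^N$-stratification.
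\end{example}

\section{The combinatorial model}\label{sec:model}

Let $\FF^\upharpoonright$ be the poset of faces of the grid $x\mapsto\langle a_j,x\rangle-b_j$ in $\R^d$. The \emph{face category} of $\AAA$ is $\FF=\FF^\upharpoonright/\Z^d$. For a face $F$, or for its orbit, let $\supp F$ be the set of those $j$ for which $\sigma_j(F)$ is a point, that is, for which $F$ projects into $H_j$.

\begin{definition}[{\cite[Definition 3.3]{DP}}]
The category $\KK$ is the full subcategory of $(\FF\times\FF)^{op}$ on the pairs $(F,G)$ with $\supp F\cap\supp G=\emptyset$.
\end{definition}

Identify $\R^{2d}/\Z^{2d}$ with $\EC^d$ by $(x,y)\mapsto x+\omega y$. The functions
\[
\ell_j(x,y)=\langle a_j,x\rangle-b_j,\qquad \ell_{n+j}(x,y)=\langle a_j,y\rangle-b_j\qquad(1\le j\le n)
\]
form a grid in $\R^{2d}$, whose faces are the products $F\times G$ with $F,G\in\FF^\upharpoonright$. In this section we put $\Lambda=\Z^{2d}$ and
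\[
\PP=\{F\times G\mid \supp F\cap\supp G=\emptyset\}.
\]

\begin{lemma}\label{lem:lift}
The family $\PP$ is a $\Lambda$-stratification, its union is the preimage of $M(\AAE)$, and $\PP/\Lambda=\KK^{op}$. Every face above a member of $\PP$ belongs to $\PP$.
\end{lemma}

\begin{proof}
We have
\[
\sum_k a_{j,k}(x_k+\omega y_k)-(b_j+\omega b_j)=\ell_j(x,y)+\omega\,\ell_{n+j}(x,y).
\]
So a point of $F\times G$ lies over $\mathbf H_j$ exactly when $\ell_j$ and $\ell_{n+j}$ are both integers there, that is, when $j\in\supp F\cap\supp G$. The other claims hold because order and action on products are componentwise, and because supports are translation invariant and shrink as faces go up.
\end{proof}

\begin{theorem}[Delucchi--Pagaria]\label{thm:main}
For every elliptic arrangement $\AAE$, the spaces $\gr\KK$ and $M(\AAE)$ are homotopy equivalent.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:lift} and \ref{lem:key} give $M(\AAE)=(\bigcup\PP)/\Lambda\simeq\gr{\KK^{op}}=\gr\KK$.
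\end{proof}

We turn to the polyhedral structure. Define the duals of the pieces of $\R$ by
\[
\{k\}^*=(k-\tfrac12,k+\tfrac12),\qquad (k,k+1)^*=\{k+\tfrac12\}.
\]
For a face $P$ of any grid, form the Minkowski sums
\[
P^*=\sum_i\sigma_i(P)^*\,u_i,\qquad Z_P=\sum_i\overline{\sigma_i(P)^*}\,u_i .
\]
These are the images of a relatively open box and of its closure under a linear map. So $Z_P$ is a zonotope with relative interior $P^*$, and its dimension is $\codim P$. For $v\in\Z^N$ we have
\begin{equation}\label{eq:L}
(P+v)^*=P^*+Lv,\qquad\text{where } Lv=\sum_i\langle u_i,v\rangle u_i .
\end{equation}
The linear map $L$ is positive definite, because the $u_i$ span.

\begin{lemma}\label{lem:dual}
The sets $P^*$ are pairwise disjoint, and the non-empty faces of the polytope $Z_P$ are the $Z_Q$ with $Q\ge P$.
\end{lemma}

\begin{proof}
Suppose that $\sum s_iu_i=\sum s_i'u_i$ with $s_i\in\sigma_i(P)^*$ and $s_i'\in\sigma_i(Q)^*$. Choose $z\in P$ and $z'\in Q$. Taking the scalar product with $z-z'$ gives
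\[
\sum_i(s_i-s_i')\big(\ell_i(z)-\ell_i(z')\big)=0 .
\]
If $\sigma_i(P)=\sigma_i(Q)$, the $i$-th term vanishes, since either this piece or its dual is a point. Otherwise the term is positive, since dualizing preserves the left-to-right order of the pieces. Hence $P=Q$.

Now fix $z\in P$ and $h\in\R^N$, and let $Q$ be the face that contains $z+\varepsilon h$ for all small $\varepsilon>0$. To maximize $\langle h,\cdot\rangle$ on $Z_P$ is to maximize $s\langle h,u_i\rangle$ over $s\in\overline{\sigma_i(P)^*}$, for each $i$. If $\sigma_i(P)$ is an interval, there is only one $s$. If $\sigma_i(P)=\{k\}$, the maximizers form $\{k-\frac12\}$, the whole segment, or $\{k+\frac12\}$, according as $\langle h,u_i\rangle$ is negative, zero or positive. In every case they form $\overline{\sigma_i(Q)^*}$, so the face of $Z_P$ in direction $h$ is $Z_Q$. Clearly $Q\ge P$. Every $Q\ge P$ occurs, by taking $h=z'-z$ with $z'\in Q$.
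\end{proof}

We recall the terminology of \cite[Appendix A]{DP} in the finite case. A \emph{polyhedral CW complex} is a Hausdorff space $K$ with finitely many continuous maps $\alpha\colon Z_\alpha\to K$ from polytopes, subject to two conditions. First, these maps embed the relative interiors, and the images of the relative interiors partition $K$. Second, for every face $Y$ of $Z_\alpha$ there are some $\beta$ and a face-preserving homeomorphism $\phi\colon Z_\beta\to Y$ with $\beta=\alpha\circ\phi$. The \emph{face category} has the maps $\alpha$ as objects and the maps $\phi$ as morphisms $\beta\to\alpha$.

\begin{proposition}\label{prop:poly}
The space $K=(\bigcup_{P\in\PP}Z_P)/L\Lambda$ is a finite polyhedral CW complex with face category $\KK$, and $K\simeq\gr\KK\simeq M(\AAE)$.
\end{proposition}

\begin{proof}
A polytope is the disjoint union of the relative interiors of its faces, so Lemma \ref{lem:dual} gives $Z_P=\bigsqcup_{Q\ge P}Q^*$. By Lemma \ref{lem:lift}, all these $Q$ lie in $\PP$ when $P$ does. With \eqref{eq:L}, it follows that $\{P^*\mid P\in\PP\}$ is an $L\Lambda$-stratification of $\bigcup_{P\in\PP} Z_P$, equivariantly isomorphic to $\PP^{op}$. So Lemma \ref{lem:key} gives $K\simeq\gr{\PP^{op}/\Lambda}=\gr\KK$.

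The space $K$ lies in the torus $\R^{2d}/L\Lambda$, so it is Hausdorff. Choose one $P$ in each orbit of $\PP$, and let $\alpha_P\colon Z_P\to K$ be the projection. No non-trivial $L\Lambda$-translate of $Z_P$ meets $P^*$, so the closed map $\alpha_P$ embeds $P^*$. The sets $\alpha_P(P^*)$ partition $K$. Each face $Z_Q$ of $Z_P$ is the image of exactly one chosen zonotope under exactly one translation in $L\Lambda$, and these translations are the maps $\phi$. Thus the morphisms with target $\alpha_P$ correspond to the faces $Q\geq P$, compatibly with composition. The face category is therefore $\PP^{op}/\Lambda=\KK$.
\end{proof}

For this second stratification, the map $g$ of Lemma \ref{lem:key} is the usual barycentric subdivision of a complex of polytopes. So $K$ is even homeomorphic to $\gr\KK$, although we do not need this.

\begin{example}
Take the vectors $(1,0)$, $(0,1)$, $(1,-1)$ and all $b_j=0$. Then $\AAA$ has one vertex, three edges and two triangles, whose zonotopes are a hexagon, three segments and two points. So $K$ has $4$ vertices, $12$ edges, $6$ squares and $4$ hexagons. Its Euler characteristic is $2$, as it should be for the ordered configurations of two points in $\EC\setminus\{0\}$.
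\end{example}

The product form of the grid served only to identify $\PP/\Lambda$ with $\KK^{op}$. We can therefore treat general elliptic arrangements as well; see \cite{MPPV} for their combinatorics.

\begin{corollary}\label{cor:general}
Let $a_1,\dots,a_n\in\operatorname{End}(\EC)^d\subseteq\C^d$ span $\C^d$, and let $c_1,\dots,c_n\in\C$. Define real affine functions by
\[
\sum_k a_{j,k}(x_k+\omega y_k)-c_j=\ell_j(x,y)+\omega\,\ell_{n+j}(x,y).
\]
They form a grid. Let $\PP$ be the set of its faces on which, for each $j$, at most one of $\ell_j,\ell_{n+j}$ is an integer. Then the complement in $\EC^d$ of the hypersurfaces $\sum_ka_{j,k}z_k=c_j$ is homotopy equivalent to a finite polyhedral CW complex with face category $\PP^{op}/\Z^{2d}$.
\end{corollary}

\begin{proof}
The linear parts are integral because each $a_{j,k}$ maps $\langle1,\omega\rangle$ into itself. They span because the $a_j$ do. The family $\PP$ is invariant and closed upwards, and its union is the preimage of the complement. The proofs of Theorem \ref{thm:main} and Proposition \ref{prop:poly} now apply verbatim.
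\end{proof}

\section{The fundamental group}\label{sec:pi}

We return to the setting of Section \ref{sec:arr}. Call the objects of $\FF$ of codimension $0$ and $1$ \emph{chambers} and \emph{walls}. They are the vertices and edges of a graph $\Gamma$, which is connected because a generic path in the torus meets only chambers and walls. Orient each wall $W$ from a chamber $W^-$ to a chamber $W^+$, and choose a spanning tree $T$ of $\Gamma$ and a chamber $C_0$. For a face $p$ of codimension $2$, the boundary of the polygon $Z_p$ determines a closed walk $W_1^{\epsilon_1}\cdots W_k^{\epsilon_k}$ in $\Gamma$, with $\epsilon_i=\pm1$.

\begin{theorem}[{\cite[Theorem 4.2]{DP}}]
The group $\pi_1(M(\AAE))$ has generators $(W,C)$ and $(C,W)$, for all walls $W$ and chambers $C$, and the following defining relations:
\begin{enumerate}
\item $(W,C_0)=(C,W)=1$ for all $W\in T$ and all $C$;
\item $(V^-,W)(V,W^+)=(V,W^-)(V^+,W)$ for all walls $V,W$ with disjoint supports;
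\item $\prod_i(W_i,C)^{\epsilon_i}=\prod_i(C,W_i)^{\epsilon_i}=1$ for all $p$ as above and all $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Z_{F\times G}=Z_F\times Z_G$, the vertices of $K$ are the pairs of chambers, and its edges are the listed generators. The edges $(C,W)$ with $W\in T$ form one copy of $T$ for each $C$. The edges $(W,C_0)$ with $W\in T$ join these copies into a spanning tree. The $2$-cells are the squares $Z_V\times Z_W$ and the polygons $Z_p\times Z_C$ and $Z_C\times Z_p$, and their boundaries give (2) and (3). So this is the usual presentation of $\pi_1(K)$ by edges and $2$-cells.
\end{proof}

\appendix
\section{Stratifications and their order complexes}\label{app}

\begin{lemma}\label{lem:key}
Let $\PP$ be a $\Lambda$-stratification with union $X$. Then $X/\Lambda\simeq\gr{\PP/\Lambda}$.
\end{lemma}

\begin{proof}
We say that a function $\xi\colon\PP\to[0,\infty)$ \emph{has top $R$} if $R$ is the greatest element of its support. Such a function has finite support, and the functions with top $R$ form a convex set. In barycentric coordinates, $|\PP|$ is the set of functions of sum $1$ whose support is a finite chain. We define three maps.

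\smallskip\noindent
\emph{Distances.} For $z\in X$ put
\[
\delta(z)_P=\inf\{\dist(z,Q)\mid Q\in\PP,\ Q\not\ge P\}.
\]
This is finite, since $Q$ may be any non-trivial translate of $P$. Let $z\in R$. Then $\dist(z,Q)=0$ exactly when $Q\ge R$. By local finiteness, $\delta(z)_P>0$ if and only if every $Q\ge R$ satisfies $Q\ge P$, that is, if and only if $P\le R$. So $\delta(z)$ has top $R$.

\smallskip\noindent
\emph{Truncation.} For $\xi$ with top $R$ put
\[
w_P=\max\Big(0,\ \xi_P-\sum_{Q\text{ incomparable with }P}\xi_Q\Big),
\qquad r(\xi)=\frac{w}{\sum_Pw_P}.
\]
We have $w\le\xi$ and $w_R=\xi_R>0$, so $r(\xi)$ is defined and has top $R$. If $w_P$ and $w_Q$ were both positive for incomparable $P$ and $Q$, we would get $\xi_P>\xi_Q>\xi_P$. So $r(\xi)\in|\PP|$. If $\xi$ already lies in $|\PP|$, then $w=\xi$ and $r(\xi)=\xi$.

\smallskip\noindent
\emph{Barycentres.} Let $c_P\in P$ be the average of the vertices of $\overline P$. For $\xi\in|\PP|$ put
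\[
g(\xi)=\sum_P\xi_P\,c_P .
\]
If $\xi$ has top $R$, this is a convex combination of points of $\overline R$ that gives positive weight to a point of the relative interior $R$. So $g(\xi)\in R$.

\smallskip
Now let $f=r\circ\delta\colon X\to|\PP|$. If $z\in R$, then $g(f(z))\in R$, and $R$ is convex. If $\xi\in|\PP|$ has top $R$, then so does $\delta(g(\xi))$, and hence so does every convex combination of the two. Therefore the formulas
\[
(1-t)\,z+t\,g(f(z))
\qquad\text{and}\qquad
r\big((1-t)\,\xi+t\,\delta(g(\xi))\big)
\]
define homotopies from $\mathrm{id}_X$ to $g\circ f$ and from $\mathrm{id}_{|\PP|}$ to $f\circ g$.

All these maps are continuous. Indeed, each coordinate of $\delta$ is $1$-Lipschitz, and only finitely many coordinates are involved near a point of $X$ or on a simplex of $|\PP|$. All of them commute with $\Lambda$, so they descend to $X/\Lambda$ and $|\PP|/\Lambda$. The claim follows from \eqref{eq:quot}.
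\end{proof}

\begin{remark}
The segment from $\xi$ to $f(g(\xi))$ may leave $|\PP|$. This is the point at which proofs of nerve theorems usually appeal to a carrier lemma. Interpolating first and truncating afterwards makes that step unnecessary.
\end{remark}

\end{document}
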